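\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\arm}{\mathrm{ar^*_m}}
\newcommand{\arw}{\mathrm{ar_m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mn}{\binom{n}{\lfloor n/2\rfloor}}

\title{Short proofs for maximal anti-Ramsey problems for posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many colors does a family of $m$ subsets of $[n]$ need if every weak, or every strong, copy of a poset $P$ in it has to be rainbow? Li, Patk\'os, and Wang found the asymptotic answer for every $P$ when $m=2^n$. For weak copies of two classes of tree posets, they also proved sharp polynomial lower bounds when $m=\Theta(\Mn)$. We give short, self-contained proofs of both results. For the first, we view an embedding as a list of up-sets and keep track of set sizes only. For the second, one random embedding replaces the separate constructions of blow-ups. It works for all tree posets, so it also proves the blow-up conjecture of Patk\'os and Treglown.
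\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$ and $2^{[n]}$ is its power set. For an element $x$ of a finite poset $(P,\preceq)$, let $U(x)=\{y:x\prec y\}$ and $D(x)=\{y:y\prec x\}$. Adding $x$ to these sets gives $U[x]$ and $D[x]$. The height $h(P)$ is the size of a longest chain, and $H(P)$ is the undirected Hasse diagram. If $H(P)$ is a tree, then $P$ is a \textit{tree poset}. In asymptotic statements, $n$ grows while $P$, $k$, and $\eps$ stay fixed.

\medskip

An injection $\iota:P\to 2^{[n]}$ is a \textit{weak embedding} if $p\preceq q$ implies $\iota(p)\subseteq\iota(q)$, and a \textit{strong embedding} if the converse holds as well. Its image is then a \textit{weak} or \textit{strong copy} of $P$. The study of families without such copies goes back to Katona and Tarj\'an \cite{KT}. Following a problem on graphs due to Burr, Erd\H os, Graham, and S\'os \cite{BEGS}, Li, Patk\'os, and Wang \cite{LPW} allow copies but require them to be \textit{rainbow}, that is, to repeat no color.

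\begin{definition}[\cite{LPW}]
Let $\arw(n,m,P)$ be the least number of colors with which some family of $m$ subsets of $[n]$ can be colored so that each weak copy of $P$ in it is rainbow. Define $\arm(n,m,P)$ in the same way with strong copies.
\end{definition}

Join two members of a family $\cF$ if a weak copy of $P$ in $\cF$ contains both, and call the resulting graph $G_P(\cF)$. Strong copies give its subgraph $G^*_P(\cF)$. The admissible colorings are exactly the proper colorings of these graphs, so the two parameters are the minima of $\chi(G_P(\cF))$ and $\chi(G_P^*(\cF))$ over $|\cF|=m$. For $\cF=2^{[n]}$ we write $G_P(n)$ and $G^*_P(n)$. Their subgraphs induced on
\[
\cM_n=\{F\subseteq[n]:\ ||F|-n/2|\le n^{2/3}\}
\]
are $G_P[\cM_n]$ and $G^*_P[\cM_n]$. Chernoff's inequality gives $|\cM_n|=(1-o(1))2^n$. Hence, with $\alpha$ denoting the independence number,
\begin{equation}\label{basic}
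\arw(n,2^n,P)\ge\frac{(1-o(1))2^n}{\alpha(G_P[\cM_n])},\qquad
\arm(n,2^n,P)\ge\frac{(1-o(1))2^n}{\alpha(G^*_P[\cM_n])}.
\end{equation}

\subsection{Our results}

The main results of \cite{LPW} concern two ranges of $m$, and we reprove them in both. No statement of \cite{LPW} is used as an input. We begin with $m=2^n$.

A pair of incomparable elements of $P$ is \textit{weak good} if it has at most one common upper bound and at most one common lower bound.

\begin{thm}[{\cite[Theorem 1.5]{LPW}}]\label{weak}
Let $P$ be neither a chain nor an antichain. Then $\arw(n,2^n,P)$ is $(1+o(1))2^n$ if $P$ has a weak good pair, and $(\frac12+o(1))2^n$ otherwise.
\end{thm}

For strong copies, call an incomparable pair \textit{upper bad} if it has a common upper bound that is not a largest element of $P$. Equivalently, it has two common upper bounds, or it has one and $P$ has no largest element. Define \textit{lower bad} dually, and call the pair \textit{good} if it is neither. (In \cite{LPW} these names carry the prefix ``strong''.) The poset is \textit{good} if it has a good pair, and \textit{upper} (\textit{lower}) \textit{bad} if all its incomparable pairs are upper (lower) bad. In the remaining case it is \textit{mixed bad}. Taking minima over all $N$, all strong embeddings $\iota:P\to2^{[N]}$, and all $p,q\in P$, put
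\begin{align*}
\sigma&=\min\{|\iota(q)\setminus\iota(p)|:\ p\prec q\},\\
\lambda^-&=\min\{|\iota(p)\cap\iota(q)|:\ p,q\text{ incomparable},\ \iota(p)\cup\iota(q)=[N]\},\\
\lambda^+&=\min\{N-|\iota(p)\cup\iota(q)|:\ p,q\text{ incomparable},\ \iota(p)\cap\iota(q)=\emptyset\}.
\end{align*}

\begin{thm}[{\cite[Theorems 1.6 and 1.7]{LPW}}]\label{strong}
Let $P$ be neither a chain nor an antichain, and set
\[
\alpha_P=\begin{cases}
\sigma&\text{if $P$ is good},\\
2&\text{if $P$ is upper bad or lower bad},\\
\max\{\sigma,\min\{\lambda^-+\lambda^+,2\sigma\}\}&\text{if $P$ is mixed bad}.
\end{cases}
\]
Then $\arm(n,2^n,P)=(1+o(1))2^n/\alpha_P$. For large $n$, we have $\alpha(G^*_P[\cM_n])=\alpha_P$, and every independent set of $G^*_P[\cM_n]$ is a union of at most two chains. Each positive integer equals $\alpha_P$ for some good poset $P$.
\end{thm}

We keep the outline of \cite{LPW}: independent sets consist of two chains, and colorings come from symmetric chains and their complements. The savings are in the longest steps. A single choice of up-sets replaces the explicit embedding for good pairs. In the mixed case, a bound on sums of set sizes replaces the modification of independent sets, and the coloring is given by one formula.

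\medskip

The second range is $m=\Theta(\Mn)$. Let $\cM_{n,k}$ be the union of the $k$ middle layers of $2^{[n]}$. The exponent $m_{T,k}$ of a tree poset $T$ is defined by $\chi(G_T(\cM_{n,k}))=\Theta(n^{m_{T,k}})$. For the trees below, our proof also shows that it exists. We leave out chains, whose exponent is $0$.

A tree poset $T$ is \textit{two-way monotone} if some element is comparable to all others. Let $x^+$ and $x^-$ be the largest and the smallest such element. Put $a=h(U(x^+))$ and $b=h(D(x^-))$, where $h(\emptyset)=0$. Then $T$ is \textit{branching} if, possibly after passing to the dual poset, $a\ge b$ and for each $0\le i<a$ some element of $U[x^+]$ at distance $i$ from $x^+$ in $H(T)$ has at least two upper covers. This is the notion of \cite{LPW}, with branching required only below the top level, as in Figure~1 of that paper.

\begin{thm}\label{middle}
Let $T$ be a tree poset that is not a chain, and let $k\ge h(T)$.
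\begin{enumerate}
\item If $T$ is two-way monotone and branching, then $m_{T,k}=k-h(T)+\max\{a,b\}$.
\item If $h(T)=2$ and $H(T)$ has diameter $D$, then $m_{T,k}=(k-1)\lfloor D/2\rfloor$.
\end{enumerate}
In both cases, for each $\eps>0$ there is $\delta>0$ such that $\arw(n,m,T)\ge\delta n^{m_{T,k}}$ whenever $(k-1+\eps)\Mn\le m\le 2^n$.
\end{thm}

The lower bound is \cite[Theorem 1.10]{LPW}, where case (2) is proved for $k=2$. It is conjectured there for all tree posets and for strong copies; we do not settle that conjecture.

As in \cite{LPW}, the bound comes from a clique inside a blow-up. Root $H(T)$ at $x$. The \textit{$d$-blow-up} $T(x,d)$ is the tree poset grown from one copy of $x$ as follows: for every child $v$ of $u$, each copy of $u$ receives $d$ copies of $v$ as its own children, and the new edges are oriented like $uv$.

\begin{thm}\label{blowup}
Let $T$ be any tree poset, $x\in T$, $k\ge h(T)$, and $\eps>0$. There is $\delta>0$ such that, for large $n$, every $\cF\subseteq2^{[n]}$ with $|\cF|\ge(k-1+\eps)\Mn$ contains a weak copy of $T(x,\lfloor\delta n\rfloor)$.
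\end{thm}

Bukh \cite{B} showed that such a family contains $T$ itself. Theorem \ref{blowup} was conjectured by Patk\'os and Treglown \cite[Conjecture 1.3]{PT}, who proved it when all elements are within distance $2$ of $x$. Balogh, Garcia, and Wigal \cite{BGW} obtained blow-ups of logarithmic degree, and Jiang, Longbrake, Spiro, and Yepremyan \cite{JLSY} found the order of the minimum number of strong copies of $T$. Linear degree is reached in \cite[Theorem 1.13]{LPW} when $x$ is comparable to all elements and when $h(T)=2$. These two cases have separate proofs, which sort sets into types and build the blow-up level by level. We instead map the whole blow-up at random and discard the collisions.

\section{The case of $m=2^n$}

In this section, $P$ is neither a chain nor an antichain, $K=2^{|P|}$, and $n$ is large. Two lemmas on embeddings come first, followed by the proofs of the theorems.

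\subsection{Embeddings as lists of up-sets}

An \textit{up-set} is a subset of $P$ that contains $U[u]$ whenever it contains $u$. Order-preserving maps $\iota:P\to2^{[N]}$ correspond to lists of up-sets $V_1,\dots,V_N$, via $V_x=\{u:x\in\iota(u)\}$. The map is a strong embedding exactly when the list is \textit{separating}: whenever $u\npreceq v$, some $V_x$ contains $u$ but not $v$. Adding up-sets to a separating list keeps it separating.

The four \textit{cells} of a pair $F,G\subseteq[n]$ are $F\cap G$, $F\setminus G$, $G\setminus F$, and $[n]\setminus(F\cup G)$. The next lemma plays the role of the atom arguments in \cite[Section 2.1]{LPW}.

\begin{lem}\label{transfer}
Let $\iota:P\to2^{[N]}$ be a strong embedding, $p,q\in P$, and $F,G\subseteq[n]$. Assume that $p,q$ are incomparable, or that $p\prec q$ and $F\subseteq G$. Suppose each cell of $F,G$ has size at least $K$ or is at least as large as the corresponding cell of $\iota(p),\iota(q)$. Then some strong embedding into $2^{[n]}$ sends $p$ to $F$ and $q$ to $G$.
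\end{lem}

\begin{proof}
There are at most $K$ up-sets. So the distinct up-sets occurring in a cell of $\iota(p),\iota(q)$ can be assigned to distinct points of the corresponding cell of $F,G$. To the remaining points of the four cells assign $P$, $U[p]$, $U[q]$, and $\emptyset$, respectively. (If $p\prec q$, the second cell is empty.) The new list is separating, and it sends $p$ to $F$ and $q$ to $G$.
\end{proof}

\begin{lem}\label{models}\
\begin{enumerate}
\item There are incomparable $p,q$ and a strong embedding $\iota$ with $|\iota(p)\setminus\iota(q)|=|\iota(q)\setminus\iota(p)|=1$.
\item Let $p,q$ be incomparable. If the pair is upper bad, then no strong embedding $\iota:P\to 2^{[N]}$ has $\iota(p)\cup\iota(q)=[N]$. If it is lower bad, then none has $\iota(p)\cap\iota(q)=\emptyset$.
\item Conversely, for incomparable $p,q$ there is a strong embedding in which $\iota(p)\cup\iota(q)=[N]$ unless the pair is upper bad, and $\iota(p)\cap\iota(q)=\emptyset$ unless it is lower bad.
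\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose incomparable $p,q$ minimizing $|D(p)|+|D(q)|$. An element of $D(p)\setminus D(q)$ would be incomparable to $q$ and could replace $p$. By symmetry, $D(p)=D(q)$, and the strong embedding $u\mapsto D[u]$ works.

(2) If $\iota(p)\cup\iota(q)=[N]$, then any common upper bound is sent to $[N]$, so it is the largest element of $P$. The other statement is dual.

(3) List all up-sets containing exactly one of $p,q$. If the pair is upper bad, add those containing neither. If it is lower bad, add those containing both. We must show that this list is separating.

Let $u\npreceq v$, so that $v$ is not a largest element and $u$ is not a smallest one. If $p,q\prec v$, then the pair is upper bad and $U[u]$ contains neither $p$ nor $q$. If $u\prec p,q$, then the pair is lower bad and $U[u]$ contains both. Either way, $U[u]$ is listed and separates $u$ from $v$. Otherwise, at most one of $p,q$ lies in $U[u]$ and at most one lies in the disjoint set $D[v]$. So we may name them such that $p\notin D[v]$ and $q\notin U[u]$. Then $U[u]\cup U[p]$ contains $u$ and $p$, but neither $v$ nor $q$.
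\end{proof}

By (2) and (3), if $P$ is mixed bad, then $\lambda^-$ and $\lambda^+$ are finite and positive.

\subsection{Proofs of Theorems \ref{weak} and \ref{strong}}

\begin{prop}\label{twochains}
An independent set $\cI$ of $G^*_P[\cM_n]$ can be partitioned into at most two chains, each of size at most $\sigma$, such that $|F\setminus G|\ge K$ whenever $F,G$ lie in different chains.
\end{prop}

\begin{proof}
Let $F,G\in\cI$. If $F\subsetneq G$, then Lemma \ref{transfer}, applied to an embedding attaining $\sigma$, gives $|G\setminus F|<\sigma$. In particular, chains in $\cI$ have size at most $\sigma$.

If $F,G$ are incomparable, then by Lemmas \ref{transfer} and \ref{models}(1), one of $|F\cap G|$ and $n-|F\cup G|$ is less than $K$. Their difference is
\begin{equation}\label{sum}
|F\cap G|-(n-|F\cup G|)=|F|+|G|-n,
\end{equation}
which is $o(n)$. So both are $o(n)$, and $F\setminus G$ and $G\setminus F$ have size $n/2+o(n)$.

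Thus $|F\triangle G|$ is bounded for comparable pairs and is $n-o(n)$ for incomparable ones. By the triangle inequality, comparability is an equivalence relation on $\cI$. It has at most two classes, because the pairwise symmetric differences of three sets have total size at most $2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We show that $\alpha(G^*_P[\cM_n])\le\alpha_P$ and $\chi(G^*_P(n))\le(1+o(1))2^n/\alpha_P$. By \eqref{basic}, this gives the asymptotic formula. It also gives $\alpha(G^*_P[\cM_n])=\alpha_P$ for large $n$, as both are integers.

The symmetric chain decomposition \cite{BTK} partitions $2^{[n]}$ into $\Mn=o(2^n)$ chains, in each of which the set sizes are consecutive integers. Coloring $F$ by its chain and by $\lfloor|F|/\sigma\rfloor$ is proper, by the definition of $\sigma$. So in every case
\begin{equation}\label{onechain}
\chi(G^*_P(n))\le(1+o(1))2^n/\sigma.
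\end{equation}

\smallskip
\textsc{Case I} $P$ is good.

By Lemma \ref{models}(3), some strong embedding sends an incomparable pair to complementary sets. By Lemma \ref{transfer}, sets from two different chains in Proposition \ref{twochains} would then be adjacent. So every independent set of $G_P^*[\cM_n]$ is a chain, of size at most $\sigma$, and \eqref{onechain} finishes this case.

\smallskip
\textsc{Case II} $P$ is upper bad or lower bad.

By duality, let $P$ be upper bad. Two maximal elements would have no common upper bound, so $P$ has a largest element $y$. Two maximal elements of $P\setminus\{y\}$ would have only $y$ as a common upper bound, so $P\setminus\{y\}$ has a largest element too. The embedding $u\mapsto D[u]$ now shows that $\sigma=1$, and Proposition \ref{twochains} gives $\alpha(G^*_P[\cM_n])\le2$. By Lemma \ref{models}(2), each complementary pair other than $\{\emptyset,[n]\}$ may share a color, so $2^{n-1}+1$ colors suffice.

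\smallskip
\textsc{Case III} $P$ is mixed bad.

Put $t=\min\{\lambda^-+\lambda^+,2\sigma\}$. Suppose Proposition \ref{twochains} splits an independent set into two nonempty chains $\cA,\cB$. For $F\in\cA$ and $G\in\cB$, apply Lemma \ref{transfer} to embeddings attaining $\lambda^-$ and $\lambda^+$. It gives $|F\cap G|<\lambda^-$ and $n-|F\cup G|<\lambda^+$, so by \eqref{sum},
\[
-\lambda^+<|F|+|G|-n<\lambda^-.
\]
Moving up first along $\cA$ and then along $\cB$, we see $|\cA|+|\cB|-1$ different values of $|F|+|G|$. Hence $|\cA|+|\cB|\le\lambda^-+\lambda^+$. Since each chain has size at most $\sigma$, we get $\alpha(G^*_P[\cM_n])\le\max\{\sigma,t\}$.

In view of \eqref{onechain}, it remains to find a coloring with $(1+o(1))2^n/t$ colors. Give $\emptyset$ and $[n]$ colors of their own, and remove $\emptyset$ from a symmetric chain decomposition of $2^{[n-1]}$. For each chain $\cC$ use a new palette, and for $C\in\cC$ set
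\[
c(C)=\left\lfloor\frac{2|C|+\lambda^+}{t}\right\rfloor,\qquad
c([n]\setminus C)=\left\lfloor\frac{2|C|+\lambda^-}{t}\right\rfloor .
\]
This colors all of $2^{[n]}$. It spends $2|\cC|/t+O(1)$ colors on $\cC$, hence $(1+o(1))2^n/t$ in total.

Two members of $\cC$ with the same color differ in size by less than $t/2\le\sigma$, so they are not adjacent. The same holds for two complements. Now suppose $c(C)=c([n]\setminus C')$ with $C,C'\in\cC$, and put $j=|C|-|C'|$. Then $|2j+\lambda^+-\lambda^-|<t\le\lambda^++\lambda^-$, so $-\lambda^+<j<\lambda^-$. The sets $C$ and $[n]\setminus C'$ are incomparable, as $C\cap C'\ne\emptyset$ and $n\notin C\cup C'$. If $j\ge0$, they cover $[n]$ and share $j<\lambda^-$ points. If $j<0$, they are disjoint and miss $-j<\lambda^+$ points. By the definitions of $\lambda^\pm$, they are not adjacent.

\smallskip

For the last assertion we use the same example as \cite{LPW}. Let $k\ge3$, and let $P$ consist of $a_1,\dots,a_k,b_1,\dots,b_k$ with the relations $a_i\prec b_j$ for $i\ne j$. The pair $a_1,b_1$ is good. In any strong embedding, choose $x_s\in\iota(a_s)\setminus\iota(b_s)$ for each $s$. Then $x_s\notin\iota(a_i)$ for $i\neq s$, so for $i\ne j$ the set $\iota(b_j)\setminus\iota(a_i)$ contains the $k-2$ distinct points $x_s$ with $s\ne i,j$. The embedding $a_i\mapsto\{i\}$, $b_i\mapsto[k]\setminus\{i\}$ attains this bound, so $\alpha_P=\sigma=k-2$.
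\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Two comparable sets lie in a chain of $|P|$ sets, which is a weak copy of $P$. So independent sets of $G_P[\cM_n]$ are antichains, and by Proposition \ref{twochains} they have size at most $2$.

If a weak embedding sends an incomparable pair to complementary sets, then it sends all common upper bounds to $[n]$ and all common lower bounds to $\emptyset$. Such a pair is therefore weak good. So if $P$ has no weak good pair, each complementary pair other than $\{\emptyset,[n]\}$ may share a color, and \eqref{basic} gives the matching lower bound.

Now let $p,q$ be weak good. Their common upper bound, if there is one, is maximal in $P$; extend the order by placing it above everything. Likewise, place their common lower bound, if any, below everything. The pair $p,q$ is good in the resulting poset $P'$, and strong copies of $P'$ are weak copies of $P$. By Case I above, independent sets of $G_P[\cM_n]$ are then also chains. So $\alpha(G_P[\cM_n])=1$, and \eqref{basic} completes the proof.
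\end{proof}

\section{The case of $m=\Theta(\Mn)$}

We first prove Theorem \ref{blowup}. The starting point is a random chain in $\cF$, obtained from the marked chains of Bukh \cite{B}.

\begin{lem}\label{chain}
For positive integers $k,z$ and reals $\eps,\eta>0$, there is $C$ with the following property. If $n$ is large and $\cF\subseteq 2^{[n]}$ has $|\cF|\ge(k-1+\eps)\Mn$, then there are a random chain $X_1\subsetneq\dots\subsetneq X_k$ in $\cF$ and families $\cL_1,\dots,\cL_k$ such that $\PP(X_i\in\cL_i)\le\eta$ for all $i$, and
\[
\PP(X_j=G\mid X_i=F)\le Cn^{-\min\{|F\triangle G|,z\}}
\]
for all $i\neq j$, all $G$, and all possible values $F\notin\cL_i$ of $X_i$.
\end{lem}

\begin{proof}
Delete from $\cF$ the $o(\Mn)$ sets with size outside $[n/3,2n/3]$. Put $p(F)=1/\binom n{|F|}$ and $\mu=\sum_{F\in\cF}p(F)$, so $\mu\ge k-1+\eps/2$. A \textit{marked chain} is a maximal chain $\cC$ of $2^{[n]}$ together with $k$ consecutive members of $\cC\cap\cF$. Each $\cC$ has at least $|\cC\cap\cF|-k+1$ markings, and the average of $|\cC\cap\cF|$ is $\mu$. So there are at least $(\mu-k+1)n!\ge c\mu\, n!$ marked chains, where $c=\eps/(2k-2+\eps)$. Let $X_1\subsetneq\dots\subsetneq X_k$ be the marks of a uniformly random one, and set
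\[
\cL_i=\{F\in\cF:\ \PP(X_i=F)<\eta\, p(F)/\mu\}.
\]
Summing over $F\in\cL_i$ gives $\PP(X_i\in\cL_i)\le\eta$.

Let $F,G\in\cF$ be comparable, $s=|F\triangle G|$, and $s'=\min\{s,z\}$. Exactly $n!\,p(F)/\binom{g+s}{s}$ maximal chains contain both, where $g=|G|$ if $G\subset F$ and $g=n-|G|$ otherwise. Each of them has at most one marking with $X_i=F$. As $g\ge n/3$, we have $\binom{g+s}s\ge\binom{g+s'}{s'}\ge n^{s'}/(3z)^z$. Therefore
\[
\PP(X_i=F,\ X_j=G)\le\frac{p(F)}{c\mu}\,(3z)^z\,n^{-s'},
\]
and we can take $C=(3z)^z/(c\eta)$.
\end{proof}

A walk whose steps obey this bound rarely returns to its starting point.

\begin{lem}\label{return}
Let $1\le\ell\le z$, and let $Y_0,\dots,Y_\ell$ be a Markov chain on $2^{[n]}$, not necessarily homogeneous, whose consecutive terms always differ. Let $\cN_0,\dots,\cN_\ell$ be families such that $\PP(Y_{i+1}=G\mid Y_i=F)\le Cn^{-\min\{|F\triangle G|,z\}}$ for all $i<\ell$, all $G$, and all possible values $F\notin\cN_i$ of $Y_i$. Then
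\[
\PP(Y_\ell=Y_0\text{ and }Y_i\notin\cN_i\text{ for all }i)\le C'n^{-\ell/2},
\]
where $C'$ depends only on $C$ and $z$.
\end{lem}

\begin{proof}
Condition on $Y_0=F_0$, and sum the probabilities of the closed walks $F_0,F_1,\dots,F_\ell=F_0$ with $F_i\notin\cN_i$ for all $i$. The \textit{size} of step $i$ is $|F_{i-1}\triangle F_i|$, and the step is \textit{long} if its size is at least $z$.

Consider the walks with no long step and with total size $s$, where $\ell\le s\le z^2$. Every point of $[n]$ that is changed is changed at least twice. So at most $s/2$ points are involved, and there are $O(n^{s/2})$ such walks. Each has probability at most $C^\ell n^{-s}$. Summing over $s$ gives $O(n^{-\ell/2})$.

Now consider the walks whose last long step is step $i$. That step has probability at most $Cn^{-z}$. The earlier steps, summed over $F_1,\dots,F_{i-1}$, contribute a factor of at most $1$. For each $G$ we have
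\[
\sum_{F\ne G}Cn^{-|F\triangle G|}\le C\sum_{s\ge1}\frac1{s!}<2C .
\]
So the later steps, summed over $F_i,F_{i+1},\dots,F_{\ell-1}$ in this order, contribute a factor of at most $(2C)^{\ell-i}$. The total over all $i$ is $O(n^{-z})$, and $z\ge\ell$.
\end{proof}

The random map in the next proof is a tree-indexed Markov chain \cite{BP}. For earlier uses of such processes in embedding problems for graphs, see \cite{CKLL,SV}.

\begin{proof}[Proof of Theorem \ref{blowup}]
Put $t=|T|$, $z=2t$, and $\eta=(2t)^{-t}/4$. Take $X_i$, $\cL_i$, $C$ from Lemma \ref{chain} and $C'$ from Lemma \ref{return}. Choose $0<\delta\le1/(2t)$ with $2zC'\sqrt{2t\delta}\le\eta$. Let $d=\lfloor\delta n\rfloor$ and $B=T(x,2d)$. Every element of $B$ has depth (distance from the root) less than $t$, and has at most $\Delta=2dt$ children. If $u\in B$ is a copy of $y\in T$, let $r(u)\in[k]$ be the size of a longest chain in $T$ with top element $y$.

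Define a random map $\phi:B\to\cF$ from the root outwards. The image of the root $u_0$ has the distribution of $X_{r(u_0)}$. Once $\phi(u)=F$ is known, each child $v$ of $u$ independently receives an image with the distribution of $X_{r(v)}$ conditioned on $X_{r(u)}=F$. This map respects every edge of $H(B)$, so it preserves order. A possible outcome $(F_u)_{u\in B}$ has probability
\[
\prod_{uv\in E(H(B))}\PP(X_{r(u)}=F_u,\ X_{r(v)}=F_v)\ \prod_{u\in B}\PP(X_{r(u)}=F_u)^{1-\deg u}.
\]
This expression does not refer to the root, so the process may equally be started at any element. Hence each $\phi(u)$ is distributed as $X_{r(u)}$, and the images along any path form a Markov chain to which Lemma \ref{return} applies.

Call $u$ \textit{light} if $\phi(u)\in\cL_{r(u)}$. Call $u$ \textit{faulty} if it is light, or if there is $v\ne u$ such that $\phi(v)=\phi(u)$, the depth of $v$ is at most that of $u$, and the path from $u$ to $v$ has no light element. A path of length $\ell$ from $u$ to an element of no greater depth first moves towards the root and then makes at most $\ell/2$ steps away from it. There are at most $\sum_{0\le j\le\ell/2}\Delta^j\le2\Delta^{\ell/2}$ such paths. As $\Delta/n\le 2t\delta$, Lemma \ref{return} gives
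\[
\PP(u\text{ is faulty})\le\eta+\sum_{\ell=1}^{z}2C'(\Delta/n)^{\ell/2}\le2\eta .
\]

Working from the leaves to the root, call an element \textit{lost} if it is faulty or has more than $d$ lost children. Let $\pi_j$ be the largest probability that a given element of depth $j$ is lost, with $\pi_j=0$ if there is no such element. By Markov's inequality, $\pi_j\le2\eta+\Delta\pi_{j+1}/d=2\eta+2t\pi_{j+1}$. Since $\pi_t=0$, we get $\pi_0\le2\eta(2t)^t=1/2$.

Fix $\phi$ for which the root is not lost. An element that is not lost has at least $d$ children that are not lost in each of its groups of $2d$ children. Starting from the root, we can thus select a subtree isomorphic to $T(x,d)$ with no faulty element. Its paths have no light elements. If two of its elements had the same image, then the deeper one (either one, in case of a tie) would be faulty. So $\phi$ is injective on this subtree, and its image is the required copy.
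\end{proof}

To deduce Theorem \ref{middle}, we use one criterion for both classes of trees. A \textit{rank function} is a map $r:T\to[k]$ with $r(u)<r(v)$ whenever $u\prec v$. Write down the values of a rank function along a path of $H(T)$ and fill in the skipped integers, so that for instance $1,4,2$ becomes $1,2,3,4,3,2$. Any sequence obtained in this way is a \textit{profile} of $T$.

\begin{lem}\label{criterion}
Let $T$ be a tree poset, $k\ge h(T)$, and $e\ge1$ an integer. Suppose the following hold.
\begin{enumerate}
\item[(a)] There is a sequence $\rho_0,\dots,\rho_e$ in $[k]$ with steps $\pm1$ such that, for every $j\in[e]$, the palindrome $\rho_0,\dots,\rho_{j-1},\rho_j,\rho_{j-1},\dots,\rho_0$ is a profile of $T$.
\item[(b)] In every weak copy of $T$ inside $k$ consecutive layers, any two sets $F,G$ of equal size satisfy $|F\setminus G|\le e$.
\end{enumerate}
Then $m_{T,k}=e$, and for every $\eps>0$ we have $\chi(G_T(\cF))=\Omega(n^e)$ whenever $|\cF|\ge(k-1+\eps)\Mn$.
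\end{lem}

\begin{proof}
Build a rooted tree $Q_d$ of depth $R=e+k|T|$ as follows. The root has rank $\rho_e$, and every vertex of rank $i$ and depth less than $R$ has $d$ children of each rank in $\{i-1,i+1\}\cap[k]$. Orienting the edges towards the higher rank makes $Q_d$ a tree poset of height at most $k$. It is the $d$-blow-up of $Q_1$, so by Theorem \ref{blowup}, $\cF$ contains a weak copy of $Q_d$ with $d=\Omega(n)$.

There are $d^e$ vertices whose path to the root has ranks $\rho_0,\dots,\rho_e$. The ranks on the path between any two of them, $y$ and $y'$, form one of the palindromes in (a). Choose a rank function and a path of $H(T)$ with this profile. Subdivide all edges of $H(T)$ so that ranks change by $1$ along each edge; the resulting tree has at most $k|T|$ vertices. Map the subdivided path onto the path from $y$ to $y'$. Then add the other vertices one at a time, sending each to an unused child, of the correct rank, of the image of its embedded neighbor. This is possible by the choice of $R$ and since $d\ge k|T|$. We get a weak copy of $T$ through $y$ and $y'$. Hence $G_T(\cF)$ has a clique of size $d^e$.

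This lower bound applies to $\cM_{n,k}$, whose size is $(k-o(1))\Mn$. The matching upper bound is the coloring of Graham and Sloane \cite{GS}. Take a prime $p$ with $n<p\le2n$, and color $F\in\cM_{n,k}$ by $|F|$ and the residues of $\sum_{x\in F}x^i$ modulo $p$ for $i\in[e]$. Suppose adjacent sets $F,G$ have the same color. By (b), the disjoint sets $F\setminus G$ and $G\setminus F$ have a common size $s\in[e]$, and their first $s$ power sums agree modulo $p$. By Newton's identities, they are the root sets of the same polynomial over $\mathbb F_p$, a contradiction. So $\chi(G_T(\cM_{n,k}))\le k(2n)^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{middle}]
We verify (a) and (b). Both conditions are invariant under passing to the dual of $T$.

(1) Let $h=h(T)$. We may assume that $a\ge b$ and that $U[x^+]$ satisfies the branching condition. Put $e=k-h+a$. The elements from $x^-$ to $x^+$ form a chain, as $H(T)$ is a tree. So two incomparable elements lie both in $U(x^+)$ or both in $D(x^-)$; in particular, $a\ge1$. Let $f(u)$ be the size of a longest chain with top element $u$. Then $f(x^+)=h-a$, and $f$ increases by $1$ along each cover relation in $U[x^+]$.

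For (a), take the sequence $k,k-1,\dots,k-e$, and let $j\in[e]$. As $k-j\ge h-a$, the branching condition gives an element $w$ with two upper covers and $f(w)=\min\{k-j,h-1\}$. Modify $f$ by giving all maximal elements rank $k$ and giving $w$ rank $k-j$. This is a rank function: the value at $w$ is raised only if $f(w)=h-1$, and then everything above $w$ is maximal. Choose maximal elements weakly above two different upper covers of $w$. The path between them has profile $k,\dots,k-j,\dots,k$.

For (b), distinct sets $F,G$ of equal size represent incomparable elements. If these lie in $U(x^+)$, then $F\cap G$ contains the image of $x^+$. That set is in the $(h-a)$th of the $k$ layers or higher, so $|F\setminus G|\le e$. If they lie in $D(x^-)$, then dually $|F\setminus G|\le k-h+b\le e$.

(2) Put $q=\lfloor D/2\rfloor\ge 1$ and $e=(k-1)q$. Take a path $u_0,\dots,u_{2q}$ in $H(T)$. It alternates between minimal and maximal elements, and we may assume that $u_0$ is minimal.

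For (a), take the first $e+1$ terms of the zigzag $1,2,\dots,k,k-1,\dots,1,2,\dots$. Given $j\in[e]$, let $i=\lceil j/(k-1)\rceil\le q$. Give minimal elements rank $1$ and maximal elements rank $k$, except that $u_i$ gets rank $\rho_j$. This is a rank function, because $\rho_j>1$ for odd $i$ and $\rho_j<k$ for even $i$. The path $u_0,\dots,u_{2i}$ has the required profile.

For (b), follow the path of $H(T)$ from $F$ to $G$. Each point of $F\setminus G$ is removed in a downward step, and each point of $G\setminus F$ is added in an upward step. One of the two kinds of steps occurs at most $q$ times, and each step changes at most $k-1$ points. So $|F\setminus G|=|G\setminus F|\le e$.
\end{proof}

\end{document}
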